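\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rep}{\mathrm{Rep}^{\infty,F}}
\newcommand{\CJ}{\mathbf{CJ}^{\infty}}
\newcommand{\CJs}{\mathbf{CJ}^{\infty}_{s}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\RR}{\mathbb R}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
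\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\tL}{\widetilde{\mathcal L}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\begin{document}

\title[Casselman--Jacquet functors along unipotent subgroups]{Stability and exactness of the smooth Casselman--Jacquet functor along arbitrary unipotent subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a real reductive group, $U$ any unipotent subgroup, and $\psi$ any unitary character of $U$. We prove that the smooth Casselman--Jacquet functors attached to $(U,\psi)$ are exact on all smooth Fr\'echet representations of $G$ of moderate growth, and that the closures in their definition can be omitted. The Casselman--Jacquet submodule is stable in the algebraic sense, and all its Lie algebra homology vanishes. Examples show that the hypotheses on $G$ and $U$ cannot be dropped. One of them disproves the nuclearity conjecture of Chan, Wu, Yu and Zhang.
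\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
For a $p$-adic group, taking twisted coinvariants under a unipotent subgroup is exact, whatever the subgroup and whatever the smooth representation. For a real group this fails. Casselman's remedy is to complete along the nilradical $\fn$ of a parabolic subalgebra.

Chan, Wu, Yu and Zhang \cite{CWYZ} study the smooth version of this completion. For a smooth Fr\'echet representation $\pi$ of moderate growth, they prove that $\kappa=\bigcap_k\overline{\fn^k\pi}$ satisfies $\overline{\fn\kappa}=\kappa$, and that $\pi$ maps onto $\varprojlim\pi/\overline{\fn^k\pi}$. They obtain exactness for Casselman--Wallach representations, by transferring the Artin--Rees lemma from Harish-Chandra modules.

For Casselman--Wallach representations and parabolic nilradicals, the closures are now known to be unnecessary. This follows from Casselman's comparison conjecture. Li, Liu and Yu \cite{LLY} give a proof for minimal parabolic subgroups, a case that goes back to Hecht and Taylor. Wu and Yu \cite{WY} treat general linear groups. Xiao and Yu \cite{XY} settle the general case, and report another proof by Xue.

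We remove the restrictions on the representation, the subgroup and the character together. A general unipotent subgroup is not normalized by a split torus that contracts it, and it has infinitely many orbits on the flag manifold. So neither asymptotics along a torus nor the Bruhat filtration applies to it directly.

\subsection{Main results}
Let $G$ be a real reductive group in the sense of \cite[0.3.1]{BW}, with Lie algebra $\fg$. Let $\Rep(G)$ be the category of its smooth Fr\'echet representations of moderate growth. A \emph{unipotent subgroup} is a subgroup $U=\exp\fu$, where $\fu\subset[\fg,\fg]$ is a subalgebra consisting of $\mathrm{ad}$-nilpotent elements. For a unitary character $\psi$ of $U$, put $\fu_\psi=\{X-d\psi(X):X\in\fu\}$, and let $\fu_\psi^k\pi$ be the algebraic span of all $k$-fold products applied to $\pi$. Extending the definitions of \cite{CWYZ}, set
\[
\CJs(\pi)=\bigcap_k\overline{\fu_\psi^k\pi},\qquad
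\CJ(\pi)=\varprojlim_k\pi/\overline{\fu_\psi^k\pi}.
\]

\begin{theorem}\label{main}
Let $U$ be any unipotent subgroup of $G$, let $\psi$ be any unitary character of $U$, and let $\pi$ be in $\Rep(G)$.
\begin{enumerate}
\item \textup{(Closedness)} $\CJs(\pi)=\bigcap_k\fu_\psi^k\pi$.
\item \textup{(Stability)} $\fu_\psi\,\CJs(\pi)=\CJs(\pi)$. More generally, $H_i(\fu,\CJs(\pi)\otimes\psi^{-1})=0$ for all $i$.
\item \textup{(Surjectivity)} The natural maps
\[
\pi/\CJs(\pi)\longrightarrow\varprojlim_k\pi/\fu_\psi^k\pi\longrightarrow\CJ(\pi)
\]
are bijective, and their composite is a homeomorphism.
\item \textup{(Exactness)} The functors $\CJs$ and $\CJ$ take strict short exact sequences in $\Rep(G)$ to strict short exact sequences.
\end{enumerate}
\end{theorem}

\begin{remark}
Take $U$ to be the unipotent radical of a parabolic subgroup, and $\psi=1$. Then (2) and (3) sharpen \cite[Theorem 1.2(1),(2)]{CWYZ} by removing the closures, and (4) is \cite[Theorem 1.6]{CWYZ} without the Casselman--Wallach hypothesis. If moreover $\pi$ is a Casselman--Wallach representation of a linear group, then (1) and (2) follow from \cite{XY}. Our proof uses neither the comparison theorem nor Casselman--Wallach globalization.
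\end{remark}

Call a continuous functional on $\pi$ \emph{$(U,\psi)$-finite} if it vanishes on some $\fu_\psi^k\pi$.

\begin{corollary}\label{cormain}
Let $U,\psi,\pi$ be as in Theorem \ref{main}, and let $X_1,\dots,X_d$ be a basis of $\fu$.
\begin{enumerate}
\item Every $(U,\psi)$-finite functional on a closed subrepresentation of $\pi$ extends to a $(U,\psi)$-finite functional on $\pi$.
\item If all $(U,\psi)$-finite functionals vanish on $v\in\pi$, then $v=\sum_i(X_i-d\psi(X_i))v_i$ for vectors $v_i\in\pi$ with the same property.
\item $H_i(\fu,\pi\otimes\psi^{-1})\cong H_i(\fu,\CJ(\pi)\otimes\psi^{-1})$ for all $i$.
\end{enumerate}
\end{corollary}

Part (2) solves the cohomological equation for an arbitrary unipotent subgroup. For horocycle flows and their products, the sharper results of \cite{FF,Ra} need only the invariant functionals. Example \ref{exfinite} shows that these do not suffice in our generality.

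\subsection{Guiding examples}
The following examples mark the limits of Theorem \ref{main}. In all of them $\psi=1$.

\begin{example}[Nuclearity does not replace reductivity]
Let the mirabolic subgroup $M_2\subset\mathrm{GL}_2(\RR)$ act on functions on $\RR^\times$ by the dilations $f(x)\mapsto f(tx)$ and by multiplication by $e^{-2\pi\sqrt{-1}ax}$. Let $\pi$ consist of the smooth functions for which
\[
(1+|x|+|\log|x||)^j\,(x\partial_x)^if
\]
is bounded for all $i,j$. Then $\pi$ is in $\Rep(M_2)$. The change of variable $y=|x|+\log|x|$ identifies it with $\cS(\RR)^2$, so it is nuclear.

Since $C_c^\infty(\RR^\times)$ is dense in $\pi$, we have $\CJs(\pi)=\pi$. But $|x|^{1/2}e^{-x^2}$ lies in $\pi$ and not in $x\pi$. So Theorem \ref{main}(1) and (2) fail for $M_2$. In the notation of \cite{CWYZ}, $\Lambda_1(\pi)=\pi$, whereas $x$ acts surjectively on $\Phi^+\Phi^-(\pi)\cong\cS(\RR^\times)$. Hence the nuclearity conjecture of \cite[\S19.4]{CWYZ} is false.
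\end{example}

\begin{example}[Finite powers]\label{exfinite}
Let $G=\mathrm{SL}_2(\RR)$ and $\fu=\RR X$. Let $I(s)\cong C^\infty(\mathbb P^1)$ be the space of even smooth functions on $\RR^2\setminus\{0\}$ that are homogeneous of degree $s$. A function killed by $X$ is a multiple of $|y|^s$ for a fixed linear form $y$. So $X$ is injective on $I(s)$ unless $s\in2\mathbb Z_{\ge0}$.

(a) Let $\pi$ be the space of continuous families $v(s)\in I(s)$ for $0\le s\le1$. Then $X$ is injective on $\pi$. The vectors $v_j(s)=\max(1-js,0)\cdot1$ do not tend to $0$, while $Xv_j\to0$. Thus $\fu\pi$ is not closed.

(b) For odd $m$, the representation $I(-m-1)$ has an irreducible quotient of dimension $m$, with kernel $\sigma_m$. Choose $v$ with $X^{m-1}v\notin\sigma_m$. Then $X^mv$ lies in $\sigma_m$ but not in $X\sigma_m$, and $X\sigma_m$ is closed by \cite{LLY}. So for $\sigma=\prod\sigma_m\subset\pi=\prod I(-m-1)$, no $\sigma\cap\fu^n\pi$ lies in $\overline{\fu\sigma}$. The Artin--Rees lemma therefore fails in $\Rep(G)$, although exactness holds.
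\end{example}

\begin{example}[Unipotence]
Replace $U$ by the positive diagonal subgroup $A$ of $\mathrm{SL}_2(\RR)$, and take $\pi=\cS(G)$. The map $\pi\to\CJ(\pi)$ is then the Taylor expansion of the Mellin transform along $A$. This transform is entire, so the map is not surjective.
\end{example}

\subsection{Relations of key results}
The main point is Theorem \ref{main}(1). The other statements follow from it and from Section \ref{sflat}. Its proof has four ingredients.
\begin{itemize}
\item Closedness holds for Schwartz spaces on $A_PN_P\backslash G$ (Proposition \ref{geom}). The proof combines an orbit stratification in the manner of Chevalley--Rosenlicht and Pukanszky with the transversal filtration used in \cite{CHM,AGKL}.
\item Vectors in the Casselman--Jacquet submodule of a maximal parabolic subgroup have improved decay (Theorem \ref{decay}). This adapts the classical improvement of estimates \cite[\S4.3]{Wa88}. Admissibility is replaced by a functional calculus (Proposition \ref{calc}), which is akin to Arthur's multipliers \cite{Ar} and uses a nearest point projection like that of \cite{SV}.
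\item Every representation embeds in a tower, built from parabolically induced representations and from one whose smoothed matrix coefficients decay to any prescribed order (Lemma \ref{gain} and Section \ref{sclosed}). This is what allows $U$ to be arbitrary.
\item Smoothed matrix coefficients control the topology (Corollary \ref{smooth}). This rests on an estimate of radial point type, in the spirit of \cite{Me}.
\end{itemize}

\subsection{Organization of the article}
Part \ref{p1} concerns representations of unipotent groups. Part \ref{p2} contains the estimates for semisimple groups, and does not involve $U$. Part \ref{p3} combines the two.

\part{Representations of unipotent groups}\label{p1}

\section{Preliminaries}

\subsection{General notions}
Theorem \ref{main} is unaffected if we restrict to the analytic subgroup with Lie algebra $[\fg,\fg]$. So from now on $G$ is connected and semisimple with finite center. It is an almost linear Nash group \cite{Su}. Fix a maximal compact subgroup $K$, and let $\|g\|$ be the operator norm of $\mathrm{Ad}(g)$ for the associated inner product.

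All seminorms are understood to be continuous. Moderate growth means that for each seminorm $p$ there are $r$ and a seminorm $q$ with $p(\pi(g)v)\le\|g\|^rq(v)$. It passes to closed subrepresentations, Hausdorff quotients and countable products. A family $(v_R)_{R\ge1}$ is $O(R^{-\infty})$ if $p(v_R)=O(R^{-j})$ for all $p$ and $j$.

We use two standard facts. The product $\hot$ preserves surjections of Fr\'echet spaces. Tensoring an exact sequence of nuclear Fr\'echet spaces with a Fr\'echet space preserves exactness, and so does tensoring any exact sequence of Fr\'echet spaces with a nuclear one. For a Nash manifold $X$ we write $\cS(X,E)=\cS(X)\hot E$.

\subsection{Induction}
Let $P=M_PN_P$ be a parabolic subgroup with split component $A_P$. The representation $\Ind_P^G\sigma$ consists of the smooth functions $f:G\to\sigma$ with $f(pg)=\sigma(p)f(g)$, topologized as a subspace of $C^\infty(K,\sigma)$. This functor preserves moderate growth, is exact, commutes with countable products, and satisfies induction in stages. Schwartz induction is denoted by $\mathrm{SInd}$; see \cite{dC,CS}.

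\section{Flat vectors}\label{sflat}

In this section $U$ is any simply connected nilpotent Lie group, $\psi=1$, and moderate growth means polynomial growth. We characterize the \emph{flat} vectors
\[
\pi^\flat=\bigcap_k\fu^k\pi
\]
by the decay of their averages over large subsets of $U$.

\subsection{Dilations}
Identify $U$ with $\fu=\RR^d$, using a basis $X_1,\dots,X_d$ adapted to the lower central series. Let $w_j\ge1$ be the depth of $X_j$ in that series. For $g\in\cS(U)$ and $R\ge1$, put
\[
g_R(x)=R^{-\sum w_j}g(R^{-w_1}x_1,\dots,R^{-w_d}x_d).
\]
For each seminorm $\nu$ on $\cS(U)$ there is $r$ such that $\nu(g_R)=O(R^r)$ for every $g$. Define $X*g$ and $g*X$ so that $\pi(X*g)=X\pi(g)$ and $\pi(g*X)=\pi(g)X$.

Let $\cS_0\subset\cS(U)$ consist of the functions whose moments all vanish. It is a closed two-sided ideal for convolution, and it is stable under multiplication by polynomials. The Fourier transform takes it to the space of Schwartz functions that vanish to infinite order at $0$. Fix $\omega\in\cS(U)$ with $\int\omega P=P(0)$ for all polynomials $P$, and put $T_R=\pi(\omega_R)$.

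\begin{lemma}\label{dil}
\begin{enumerate}
\item For $g\in\cS(U)$ and $X\in\fu$, the function $g_R*X$ is a finite sum $\sum_{m\ge1}R^{-m}(g^m)_R$, with $g^m\in\cS(U)$ independent of $R$.
\item There is $C$ such that each $g\in\cS_0$ satisfies $g_R=\sum_i\sum_{m=0}^CR^mX_i*(g^{i,m})_R$, with $g^{i,m}\in\cS_0$ independent of $R$.
\item $H_*(\fu,\cS_0\hot E)=0$ for every Fr\'echet space $E$ with trivial action.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Baker--Campbell--Hausdorff formula, an invariant vector field has the form $\sum P_j\partial_j$, with $P_j$ of weighted degree less than $w_j$. This gives (1).

The right invariant frame is related to $(\partial_j)$ by a unitriangular polynomial matrix, and both frames are divergence free. Hence $\partial_jh=\sum_iX_i*(P_{ij}h)$ for some polynomials $P_{ij}$. Writing $\widehat g=\sum_j\xi_j\cdot\xi_j\widehat g/|\xi|^2$ shows that $\cS_0=\sum_j\partial_j\cS_0$. These two facts give (2).

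In (3), the complex is the de Rham complex of $U$ with coefficients in $\cS_0\hot E$, written in the invariant frame. Pass to the frame $(\partial_j)$ and take Fourier transforms. The differential becomes exterior multiplication by $\xi$, and contraction with $\xi/|\xi|^2$ is a continuous contracting homotopy.
\end{proof}

By Lemma \ref{dil}(1), for each seminorm $p$ on $\pi$ there is $r$ such that
\begin{equation}\label{avg}
p(T_Rv)=O(R^{r-k})\qquad(k\ge0,\ v\in\fu^k\pi).
\end{equation}
For $g\in\cS(U)$ we have $g-\omega_R*g\in\cS_0$. By the Dixmier--Malliavin theorem \cite{DM}, every vector is a finite sum of vectors $\pi(g)v$. Therefore
\begin{equation}\label{oneminus}
(1-T_R)\pi\subset\mathrm{span}\,\pi(\cS_0)\pi.
\end{equation}

\subsection{A criterion for flatness}

\begin{proposition}\label{crit}
For $\pi$ in $\Rep(U)$ and $v\in\pi$, the following are equivalent:
\begin{enumerate}
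\item $v\in\pi^\flat$;
\item $T_Rv=O(R^{-\infty})$;
\item $v$ lies in the image of the action map $\cS_0\hot\pi\to\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{avg}), (1) implies (2). By Lemma \ref{dil}(3) in degree zero, (3) implies (1).

Assume (2). By (\ref{oneminus}), it suffices to prove (3) for $T_1^2v$. Let $h=\omega-\omega_2\in\cS_0$. Let $R$ run over $1,2,4,\dots$, and put $R'=R^{C+1}$. Then $T_1v=\sum_R\pi(h_R)v$, and so
\[
T_1^2v=\sum_R\pi(\omega-\omega_{R'})\,\pi(h_R)v+\sum_R\pi(\omega_{R'}*h_R)v.
\]
The functions $\omega-\omega_{R'}\in\cS_0$ are polynomially bounded, and $\pi(h_R)v=O(R^{-\infty})$. So the first sum comes from $\cS_0\hot\pi$.

For the second sum, apply Lemma \ref{dil}(2) to $h_R$ and Lemma \ref{dil}(1) to $\omega_{R'}$, each $k$ times. For every seminorm $\nu$ this gives
\[
\nu(\omega_{R'}*h_R)=O(R'^{\,r-k}R^{Ck+r})=O(R^{(C+2)r-k}),
\]
with $r$ independent of $k$. Hence $\sum_R\omega_{R'}*h_R$ converges in $\cS_0$.
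\end{proof}

\begin{corollary}\label{flatprop}
Let $\pi$ be in $\Rep(U)$.
\begin{enumerate}
\item The functor $\pi\mapsto\pi^\flat$ takes strict short exact sequences to exact sequences.
\item $H_*(\fu,\pi^\flat)=0$.
\item $\CJs(\pi)=\overline{\pi^\flat}$, and the span of $\pi(\cS_0)\pi$ is dense in it. The map $\pi/\overline{\pi^\flat}\to\CJ(\pi)$ is a topological isomorphism. Each seminorm on $\tau=\pi/\overline{\pi^\flat}$ vanishes on some $\fu^k\tau$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Left exactness follows from criterion (2) of Proposition \ref{crit}, and surjectivity from criterion (3).

(2) Let $\kappa$ be the kernel of the surjection $\cS(U)\hot\pi\to\pi$, where $U$ acts on the first factor only. Each polynomial on $U$ is killed by a power of $\fu$. Together with Lemma \ref{dil}(3), this shows that the flat part of $\cS(U)\hot\pi$ is $\cS_0\hot\pi$. By (1) and Lemma \ref{dil}(3), $H_i(\fu,\pi^\flat)\cong H_{i-1}(\fu,\kappa^\flat)$. Now induct on $i$.

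(3) By (\ref{oneminus}), $T_R=1$ on $\tau$. The last assertion then follows from (\ref{avg}). It shows that $\tau\to\varprojlim\tau/\overline{\fu^k\tau}=\CJ(\pi)$ is a topological embedding. Its image is dense, so it is an isomorphism, and $\CJs(\pi)=\overline{\pi^\flat}$. The density statement follows from criterion (3).
\end{proof}

When $U$ is the unipotent radical of a parabolic subgroup, part (3) is essentially contained in \cite[\S\S4, 6, 9]{CWYZ}.

\subsection{Separated representations}

\begin{definition}
A representation $\pi$ in $\Rep(U)$ is \emph{separated} if $\pi^\flat$ is closed.
\end{definition}

\begin{lemma}\label{sep}
\begin{enumerate}
\item Closed subrepresentations and countable products of separated representations are separated.
\item Let $0\to\kappa\to\pi\to\tau\to0$ be strict, with $\tau$ separated. Then $\overline{\pi^\flat}=\pi^\flat+\overline{\kappa^\flat}$. In particular, an extension of separated representations is separated.
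\item If $\pi$ is separated, then for each seminorm $p$ and each $j$ there is a seminorm $q$ with $p(T_Rv)\le R^{-j}q(v)$ for all $v\in\pi^\flat$ and $R\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from criterion (2). Part (3) is the Banach--Steinhaus theorem on the Fr\'echet space $\pi^\flat$.

For (2), let $v\in\overline{\pi^\flat}$. Its image lies in $\tau^\flat$, so after subtracting a flat vector we may assume $v\in\kappa$. Write $v=\lim v_n$ with $v_n\in\pi^\flat$. The images of the $v_n$ tend to $0$ in $\tau^\flat$. The map $\cS_0\hot\pi\to\tau^\flat$ is a surjection of Fr\'echet spaces, hence open. So there are $v_n'\in\pi^\flat$ with the same images and with $v_n'\to0$. Then $v_n-v_n'$ lies in $\kappa\cap\pi^\flat=\kappa^\flat$ and tends to $v$.
\end{proof}

\section{Schwartz spaces}

We return to a unipotent subgroup $U\subset G$ and a unitary character $\psi$. On the spaces considered here, the flat vectors can be found orbit by orbit.

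\begin{proposition}\label{geom}
Let $P$ be a parabolic subgroup of $G$. Let $E$ be in $\Rep(A_P)$, with $N_P$ acting trivially. Then $\mathrm{SInd}_{A_PN_P}^G(E)\otimes\psi^{-1}$ is separated as a representation of $U$.
\end{proposition}

\begin{proof}
Put $X=A_PN_P\backslash G$. The Langlands decomposition provides a Nash section of $G\to X$. It identifies the representation with $\cS(X,E)$, with the action
\[
(uF)(x)=\psi(u)^{-1}a(x,u)F(xu)
\]
for a Nash cocycle $a:X\times U\to A_P$. Every unipotent element of $A_PN_P$ lies in $N_P$. Hence $a(x,u)=1$ for $u$ in the stabilizer $U_x$, which is connected.

\emph{Step 1: stratification.} Choose a basis $X_1,\dots,X_d$ of $\fu$ such that each $\fu_j=\mathrm{span}(X_1,\dots,X_j)$ is an ideal. Put
\[
J(x)=\{j:X_j\notin\fu_x+\fu_{j-1}\}=\{j_1<\dots<j_m\},\qquad
e(t)=\exp(t_1X_{j_1})\cdots\exp(t_mX_{j_m}).
\]
By \cite[Theorem 1.2.12]{CG}, the map $t\mapsto xe(t)$ is a diffeomorphism from $\RR^m$ onto $xU$. Lebesgue measure is invariant, and the $t_i$ pull back to polynomials on $U$. The set $J(x)$ and the condition $\psi|_{U_x}=1$ are semialgebraic in $x$ and constant on orbits.

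We construct closed invariant semialgebraic sets $X=Z_0\supset\dots\supset Z_n=\emptyset$ such that each $Z=Z_i\setminus Z_{i+1}$ has the following properties. It is a Nash manifold on which both invariants are constant. It contains a Nash submanifold $Y$ for which $(y,t)\mapsto ye(t)$ is a Nash diffeomorphism $Y\times\RR^m\to Z$.

Given $Z_i$, semialgebraic choice \cite[Chapter 6, \S1]{vdD} provides a semialgebraic map $\rho:Z_i\to Z_i$ that is constant on orbits and has $\rho(z)\in zU$. Off a closed semialgebraic subset of smaller dimension, $Z_i$ is a Nash manifold, $\rho$ is Nash, and the two invariants are locally constant. These properties persist on the $U$-saturation of this open set. On a connected component $Z$ of the saturation, $\rho$ is a Nash retraction, so $Y=\rho(Z)$ is a Nash submanifold. The map $(y,t)\mapsto ye(t)$ is bijective. It is an immersion, because its composite with $\rho$ is the projection to $Y$. So it is a diffeomorphism. Remove these components one at a time, and continue by induction on the dimension.

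\emph{Step 2: reduction to one stratum.} By Borel's lemma \cite[Propositions 8.2--8.3]{CS}, the quotient $\cS(X\setminus Z_{i+1},E)/\cS(X\setminus Z_i,E)$ is an inverse limit of finite extensions of the spaces $\cS(Z,\Sym^lN_Z^*\otimes E)$. Here the conormal bundle $N_Z^*$ is an equivariant Nash subbundle of $Z\times\fg^*$. So each of these spaces is a closed subrepresentation of $\cS(Z,E)\otimes\Sym^l\fg^*$. The latter is a finite extension of copies of $\cS(Z,E)$, since $U$ acts unipotently on $\fg^*$. By Lemma \ref{sep}, it suffices to treat $\tau=\cS(Z,E)$.

\emph{Step 3: $\psi$ is nontrivial on the stabilizers.} There are real Nash functions $b_i$ on $Z$ with $\sum b_i(z)X_i\in\fu_z$ and $\sum b_i(z)\,d\psi(X_i)=\sqrt{-1}$. The Leibniz rule gives
\[
\sum_iX_i(b_iF)=(b-\sqrt{-1})F
\]
for a real Nash function $b$. Multiplication by $b-\sqrt{-1}$ is invertible on $\tau$. So $\fu\tau=\tau$, and $\tau^\flat=\tau$.

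\emph{Step 4: $\psi$ is trivial on the stabilizers.} Replace $F$ by the function $(y,t)\mapsto(e(t)F)(y)$. This identifies $\tau$ with $\cS(Y\times\RR^m,E)$, on which $U$ acts by plain translation along the orbits. Let $\mathcal N$ be the closed subspace defined by
\[
\int F(y,t)\,t^\beta\,dt=0\qquad\text{for all }y\text{ and }\beta.
\]
Each $t^\beta$ is killed by a power of $\fu$, so $\tau^\flat\subset\mathcal N$. Conversely, the vector field $\partial/\partial t_j$ equals $\sum_iP_{ij}(t)X_i$ for some polynomials $P_{ij}$. All these vector fields are divergence free on each orbit, so $\partial F/\partial t_j=\sum_iX_i(P_{ij}F)$. As in Lemma \ref{dil}, $\mathcal N=\sum_j(\partial/\partial t_j)\mathcal N\subset\fu\mathcal N$. Hence $\tau^\flat=\mathcal N$.
\end{proof}

\part{Estimates for semisimple groups}\label{p2}

In this part $S$ is a connected semisimple group with finite center, $\mathfrak s$ is its Lie algebra, and $K_S$ is a maximal compact subgroup. We write $\mathcal U$ for the enveloping algebra of $\mathfrak s_{\mathbb C}$ and $\cZ$ for its center.

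\section{A functional calculus}

Our aim is to split a representation into summands on which the real part of the infinitesimal character varies by a uniformly bounded amount. We use the spectral theorem on $L^2(S)$, and then show that the resulting operators preserve every closed subrepresentation.

\subsection{The tempered spectrum}
Let $\mathfrak a\subset\mathfrak s$ be a maximal split abelian subspace, and let $\fh\supset\mathfrak a$ be a Cartan subalgebra of $\mathfrak s_{\mathbb C}$. Let $\fh_\RR$ be the real span of the coroots, identified with its dual by the Killing form. Let $W$ be the Weyl group, and let $\Theta$ be the finite set of automorphisms $\theta$ of the root system with $\theta^2=1$.

Identify $\cZ$ with $\Sym(\fh)^W$. Then $\Sym(\fh)$ is free over $\cZ$, with a basis containing $1$. For a smooth representation $\mathcal H$, put
\[
\tH=\Sym(\fh)\otimes_{\cZ}\mathcal H\cong\mathcal H^{|W|}.
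\]
An element $\xi\in\fh$ acts on the first factor by an operator $[\xi]$, which commutes with $S$.

We use the following consequences of Harish-Chandra's Plancherel theorem and of his theory of the discrete series \cite{Wa88,Wa92}. The right regular representation $L^2(S)$ is a direct integral of multiples of representations $\tau$ that are unitarily induced from discrete series of Levi subgroups. Write the infinitesimal character of $\tau$ as $\lambda_\tau=x+\sqrt{-1}\eta$, with $x,\eta\in\fh_\RR$.
\begin{enumerate}
\item[(T1)] The real part $x$ lies in a fixed $W$-stable lattice $\Lambda$, which we take to contain the weight lattice.
\item[(T2)] Some $\theta\in\Theta$ satisfies $\theta x=x$ and $\theta\eta=-\eta$.
\item[(T3)] The norm $|x|$ is bounded as $\tau$ ranges over those containing a given $K_S$-type.
\end{enumerate}

\begin{lemma}\label{cluster}
For each $r_0>0$ there is a map $y:\fh_\RR\to\fh_\RR$ with the following properties.
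\begin{enumerate}
\item $x-y(x)$ is bounded.
\item If $\theta\in\Theta$ and $|x-\theta x|\le2r_0$, then $\theta y(x)=y(x)$.
\item If $y(x')=y(x)$, then $\langle x'-x,y(x)\rangle=0$. If $y(x')\ne y(x)$ and $|y(x')|\le|y(x)|$, then $\langle x'-x,y(x)\rangle<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_\theta$ be the closed ball of radius $r_0$ in the $(-1)$-eigenspace of $\theta$. Let $\mathcal P=\sum_{\theta\in\Theta}B_\theta$, a compact convex set. Define $y(x)$ by requiring that $x-y(x)$ be the point of $\mathcal P$ nearest to $x$. Equivalently, $y=y(x)$ if and only if $x-y$ lies in $\mathcal P$ and maximizes $\langle\cdot,y\rangle$ there. This gives (1). It also gives $\langle x'-x,y(x)\rangle\le\langle y(x')-y(x),y(x)\rangle$, and (3) follows.

For (2), write $x=x_0+b$ with $\theta x_0=x_0$ and $b\in B_\theta$. The set $\mathcal P'=\sum_{\theta'\ne\theta}B_{\theta'}$ is $\theta$-stable. So its point $c$ nearest to $x_0$ is fixed by $\theta$, and so is $y=x_0-c$. Since $B_\theta$ is orthogonal to $y$, the point $x-y=c+b$ maximizes $\langle\cdot,y\rangle$ on $\mathcal P=\mathcal P'+B_\theta$. Thus $y(x)=y$.
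\end{proof}

\subsection{Spectral projections}

\begin{proposition}\label{calc}
Let $V$ be a finite-dimensional representation of $S$, and let $\mathcal H$ be a closed subrepresentation of $\mathcal L=V\otimes L^2(S)^\infty$. There are a constant $L$, a countable set $\mathcal Y\subset\fh_\RR$, and continuous operators $E_y(\xi)$ on $\tH$, for $y\in\mathcal Y$ and $\xi\in\fh_\RR$, with the following properties.
\begin{enumerate}
\item They commute with $S$ and with $[\fh]$. The $E_y(0)$ are mutually annihilating projections whose sum is the identity. The map $t\mapsto E_y(t\xi)$ is a one-parameter group on $E_y(0)\tH$, with generator $[\xi]$.
\item For each seminorm $\nu$ there is a seminorm $\nu'$ such that, for all $\xi$ and $\varphi$,
\[
\sum_{y\in\mathcal Y}e^{-\langle y,\xi\rangle}\,\nu(E_y(\xi)\varphi)\le e^{L|\xi|}\,\nu'(\varphi).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
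\emph{Step 1: the fibers.} Decompose $\tL$ along the direct integral. By Kostant's theorem \cite[Theorem 5.1]{Ko}, each $z\in\cZ$ satisfies $\prod_\beta(z-z(\lambda_\tau+\beta))=0$ on $V\otimes\tau^\infty$, where $\beta$ runs over the weights of $V$ with multiplicity. Hence $\Sym(\fh)$ acts on the fiber at $\tau$ through a quotient of dimension at most $J$, with $J$ independent of $\tau$. Its eigenvalues have the form $w\lambda_\tau+\beta$.

Apply Lemma \ref{cluster} with $r_0\ge\max|\beta|$. By (T1) and (T2), each eigenvalue $x+\sqrt{-1}\eta$ satisfies
\begin{equation}\label{perp}
x\in\Lambda,\qquad\langle\eta,y(x)\rangle=0.
\end{equation}

We use two elementary facts. First, multiplication by a measurable function of $\tau$ that is $O((1+|\lambda_\tau|)^e)$ is continuous on $\tL$. Indeed, such a function is dominated by $\sum_j|z_j(\lambda_\tau)|$ for finitely many $z_j\in\cZ$.

Second, suppose that an operator $T$ satisfies a polynomial equation of degree $n$, with roots of modulus at most $\varrho$. Let $h$ be holomorphic and bounded by $B$ on the closed discs of radius $\delta\le1$ about the roots. Newton's interpolation formula, with the divided differences written as Cauchy integrals, gives
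\begin{equation}\label{newton}
h(T)=\sum_{j<n}c_jT^j,\qquad|c_j|\le C_nB\,\delta^{-n}(1+\varrho)^n.
\end{equation}

\emph{Step 2: the operators on $\tL$.} For $x\in\Lambda$, let $P_x$ be the fiberwise projection onto the generalized eigenspaces with real part $x$. Put $P_x(\xi)=e^{[\xi]-\langle x,\xi\rangle}P_x$.

Let $(\xi_i)$ be dual to a basis of $\Lambda$, and write $\xi=\sum t_i\xi_i$. Then $P_x(\xi)=\prod_ih_i([\xi_i])$, where $h_i(z)=e^{t_i(z-\langle x,\xi_i\rangle)}$ on the strip $|\mathrm{Re}\,z-\langle x,\xi_i\rangle|<1/2$, and $h_i=0$ off that strip. Apply (\ref{newton}) with $\delta=1/(3+|t_i|)$. It shows that $P_x(\xi)$ is a polynomial of bounded degree in the $[\xi_i]$, whose coefficients are measurable in $\tau$ and bounded by a fixed polynomial in $|\xi|$ and $|\lambda_\tau|$. Moreover, $P_x$ vanishes on the fiber unless $|x|\le|\lambda_\tau|+r_0$. Hence there is $e$ such that each $\nu$ admits a $\nu'$ with
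\begin{equation}\label{px}
\sum_{x\in\Lambda}\nu(P_x(\xi)\varphi)\le(1+|\xi|)^e\,\nu'(\varphi).
\end{equation}
Let $\mathcal Y=y(\Lambda)$ and $E_y(\xi)=\sum_{y(x)=y}e^{\langle x,\xi\rangle}P_x(\xi)$, a finite sum. Lemma \ref{cluster}(1) and (\ref{px}) give (2) on $\tL$. The identities in (1) hold fiberwise, and differentiability follows from Taylor's formula and (2).

\emph{Step 3: a dense set of entire vectors.} Let $\varphi\in\tH$ be $K_S$-isotypic. By (T3), $\mathrm{Re}\,\lambda_\tau$ is bounded on its support. So only finitely many $P_x\varphi$ are nonzero.

Let $\Omega$ and $\Omega_K$ be the Casimir elements of $S$ and $K_S$, normalized so that $\Omega-2\Omega_K$ is the sum of the squares of an orthonormal basis of $\mathfrak s$. The heat kernels of this Laplacian form an approximate identity, and they are integrable against every power of $\|g\|$ \cite{Ne}. Applying them to $\varphi$ gives vectors $\varphi_\epsilon\in\tH$ that tend to $\varphi$. On each fiber, $\varphi_\epsilon$ is a constant multiple of $e^{\epsilon\Omega}\varphi$.

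The eigenvalues of $\Omega$ there have real part at most $C-|\lambda_\tau|^2$. Apply (\ref{newton}) to $e^{\epsilon\Omega}$ and to $[\xi]^n$. Each seminorm of $[\xi]^n\varphi_\epsilon$ is then at most
\[
C^{n+1}\sup_{u\ge0}(1+u)^{n}e^{-\epsilon u^2/2}\le C_1^{n+1}\sqrt{n!}.
\]
So $\sum_n[\xi]^n\varphi_\epsilon/n!$ converges in $\tH$. Its sum is $\sum_yE_y(\xi)\varphi_\epsilon$.

\emph{Step 4: invariance of $\tH$.} By Step 3 and continuity, it suffices to prove the following. Suppose that only finitely many $E_y(0)\varphi$ are nonzero, and that $\sum_yE_y(\xi)\varphi\in\tH$ for all $\xi$. Then each $E_y(\xi)\varphi$ lies in $\tH$.

Choose $y$ of maximal length with $E_y(0)\varphi\ne0$. Let $c$ be the common value of $\langle x,y\rangle$ for $y(x)=y$, and put $T=[y]-c$. By (\ref{perp}), $T^J=0$ on the image of $E_y(0)$. For each other $y'$ that occurs, $e^{-tc}E_{y'}(\xi+ty)\varphi$ decays exponentially as $t\to\infty$, by Lemma \ref{cluster}(3) and (\ref{px}). Therefore
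\[
E_y(\xi)\varphi=\lim_{t\to\infty}\ \sum_{j<J}\frac{(-tT)^j}{j!}\;e^{-tc}\sum_{y'}E_{y'}(\xi+ty)\varphi\ \in\tH.
\]
Now replace $\varphi$ by $\varphi-E_y(0)\varphi$, and induct on the number of terms.
\end{proof}

\section{Decay on Casselman--Jacquet submodules}

Fix positive roots for $\mathfrak a$, and let $A^+$ be the exponential of the closed positive chamber. For a simple root $\alpha$, let $\fn_\alpha$ be the nilradical of the corresponding maximal parabolic subalgebra. For $\sigma$ in $\Rep(S)$, put $\sigma_\alpha=\bigcap_k\overline{\fn_\alpha^k\sigma}$.

\begin{definition}
A seminorm $p$ on $\sigma$ \emph{has exponent} $\mu\in\mathfrak a^*$ on a subspace $\sigma'$ if there are seminorms $\nu$ and $q$ with
\[
p(\sigma(\varphi)\sigma(a^{-1})v)\le a^\mu\,\nu(\varphi)\,q(v)\qquad(\varphi\in\cS(S),\ a\in A^+,\ v\in\sigma').
\]
\end{definition}

By moderate growth, every seminorm has some exponent on $\sigma$.

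\subsection{Improvement of the exponent}
Matrix coefficients satisfy an approximate differential equation along $\mathfrak a$. We factor it and solve the factors one at a time. Proposition \ref{calc} tells us which factors to solve from infinity and which from the origin.

\begin{theorem}\label{decay}
If $p$ has exponent $\mu$ on $\sigma$, then it has exponent $\mu-\alpha$ on $\sigma_\alpha$.
\end{theorem}

\begin{proof}
Write $\fn=\fn_\alpha$. Let $H\in\mathfrak a$ satisfy $\alpha(H)=1$ and be killed by the other simple roots.

\emph{Step 1: the pairing.} For a linear functional $\lambda$ with $|\lambda|\le p$, put $\langle\varphi,v\rangle=\lambda(\sigma(\varphi)v)$. This pairing is invariant when $S$ acts on $\varphi$ by right translation. No estimate below will depend on $\lambda$.

Let $\rho=\mathrm{Ad}^{\otimes n}$, and let $V=\mathrm{End}(\rho)$ with $g$ acting by right multiplication by $\rho(g)^{-1}$. The map $\varphi\mapsto\varphi\rho$ embeds $\cS(S)$ equivariantly in $\mathcal L=V\otimes L^2(S)^\infty$. For large $n$, the seminorm $\nu$ in the hypothesis is dominated by a seminorm of $\mathcal L$. So the pairing and its bound extend to the closure $\mathcal H$ of $\cS(S)$ in $\mathcal L$. Extend them further to $\tH$, through the coordinate projection $\tH\to\mathcal H$. Let $L$ be as in Proposition \ref{calc}, put $L_1=L|H|$, and fix an integer $m>2L_1+2$.

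\emph{Step 2: the differential equation.} The Harish-Chandra homomorphism gives a real constant $c$ such that the polynomial $D_1(z)=\prod_{w\in W}(z-wH-c)\in\cZ[z]$ satisfies $D_1(H)\in\mathcal U\fn$. Define
\[
D_{k+1}(z)=D_1(z)\prod_jD_k(z+j),
\]
where $j$ runs over the eigenvalues of $H$ on $\fn$. By induction, $D_k(H)$ kills every vector $x$ with $\fn^kx=0$, in every $\mathfrak s$-module. Indeed, if $\fn^{k+1}x=0$, then $\prod_jD_k(H+j)x$ is killed by $\fn$. Thus $D_m(H)\in\mathcal U\fn^m$.

Write $a=b\exp(tH)$, with $b\in A^+$, $b^\alpha=1$ and $t\ge0$. For $v\in\fn^m\sigma$ and $\varphi\in\tH$, put
\[
F_\varphi(t)=a^{-\mu}\langle\varphi,\sigma(a^{-1})v\rangle.
\]
Then $F_\varphi'=F_{H'\varphi}$, where $H'=H-\mu(H)$. On $\tH$ we have $D_m(H)=\prod_i(H'-\xi_i)$, where $\xi_i=[w_iH]+c_i$ with $w_i\in W$ and $c_i\in\RR$.

Below, $\nu$ and $q$ denote seminorms that may change from line to line, but do not depend on $b$, $t$, $v$ or $\varphi$. We have
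\begin{align}
|F_\varphi(t)|&\le\nu(\varphi)q(v),\label{e1}\\
|F_\varphi(t)|&\le C_v\,e^{-mt}\nu(\varphi),\label{e2}\\
|F_{D_m(H)\varphi}(t)|&\le e^{-mt}\nu(\varphi)q(v).\label{e3}
\end{align}
The first bound is the hypothesis. For the other two, note that a product $u$ of $m$ root vectors in $\fn$ has a weight $\beta$ with $a^{-\beta}\le e^{-mt}$. Write $u\mapsto\check u$ for the principal antiautomorphism of $\mathcal U$. Then (\ref{e2}) follows from
\[
\langle\varphi,\sigma(a^{-1})uv'\rangle=a^{-\beta}\langle\check u\varphi,\sigma(a^{-1})v'\rangle.
\]
The element $D_m(H)$ has weight zero, so it is a sum of terms $u'u$ with $u'$ of weight $-\beta$. Then (\ref{e3}) follows from
\[
\langle u'u\varphi,\sigma(a^{-1})v\rangle=a^{-\beta}\langle u\varphi,\sigma(a^{-1})\check u'v\rangle.
\]

\emph{Step 3: solving the equation.} Fix $y\in\mathcal Y$ and work on $E_y(0)\tH$. Each $\xi=\xi_i$ generates a group there. Put $\xi(y)=\langle y,w_iH\rangle+c_i$. By Proposition \ref{calc}(2),
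\[
\nu(e^{u\xi}\varphi)\le e^{u\xi(y)+L_1|u|}\,\nu'(\varphi)\qquad(u\in\RR),
\]
with $\nu'$ independent of $y$.

Say that a product $Q$ of some of the factors $H'-\xi_i$ has \emph{rate} $k$ if $|F_{Q\varphi}(t)|\le e^{-kt}\nu(\varphi)q(v)$ on $E_y(0)\tH$, with $\nu$ and $q$ independent of $y$. The full product has rate $m$, by (\ref{e3}). We remove its factors using the identity
\[
\frac{d}{du}F_{Qe^{(t-u)\xi}\varphi}(u)=F_{Q(H'-\xi)e^{(t-u)\xi}\varphi}(u).
\]

First remove the factors with $\xi(y)\ge-L_1-2$. For these, integrate the identity over $[t,\infty)$. There the operator $e^{(t-u)\xi}$ grows at most like $e^{(2L_1+2)(u-t)}$, and the boundary term at infinity vanishes by (\ref{e2}). So if $Q(H'-\xi)$ has rate $m$, then so does $Q$.

Then remove the factors with $\xi(y)<-L_1-2$. For these, integrate over $[0,t]$, where $e^{(t-u)\xi}$ decays like $e^{-2(t-u)}$. The boundary term at $0$ is bounded by (\ref{e1}). So if $Q(H'-\xi)$ has rate $1$, then so does $Q$.

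Hence the empty product has rate $1$. Summing over $y$ by Proposition \ref{calc}(2), we obtain
\[
|\langle\varphi,\sigma(a^{-1})v\rangle|\le a^{\mu-\alpha}\nu(\varphi)q(v)\qquad(\varphi\in\cS(S),\ v\in\fn^m\sigma).
\]
This bound does not involve $C_v$. So it extends by continuity to $\overline{\fn^m\sigma}\supset\sigma_\alpha$. Finally, take the supremum over $\lambda$.
\end{proof}

\subsection{A subrepresentation with smaller exponent}\label{sstower}
The subspace $\sigma_\alpha$ is not $S$-stable. We therefore spread it over a flag manifold.

Let $M$ be a standard Levi subgroup of $G$, and let $S$ be the analytic subgroup with Lie algebra $[\mathfrak m,\mathfrak m]$. Let $Q\subset M$ be the maximal parabolic subgroup attached to $\alpha$. Give $\mathcal F=M/Q$ its $K_S$-invariant probability measure. For $\sigma$ in $\Rep(M)$, define
\[
\cB_\alpha(\sigma)=C^\infty(\mathcal F,\sigma),\qquad
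\cC_\alpha(\sigma)=\{w\in\cB_\alpha(\sigma):w(mQ)\in\sigma(m)\sigma_\alpha\text{ for all }m\in M\},
\]
with the action $(mw)(x)=\sigma(m)w(m^{-1}x)$. The constant functions form a copy of $\sigma$ in $\cB_\alpha(\sigma)$, and $\ell(w)=\int_{\mathcal F}w$ is a left inverse to this inclusion.

The map $w\mapsto(m\mapsto\sigma(m)w(m^{-1}Q))$ identifies $\cB_\alpha(\sigma)$ with $\Ind_Q^M\sigma$, and $\cC_\alpha(\sigma)$ with $\Ind_Q^M\sigma_\alpha$. By Corollary \ref{flatprop}(3),
\begin{equation}\label{quot}
\cB_\alpha(\sigma)/\cC_\alpha(\sigma)\cong\Ind_Q^M\Big(\varprojlim_k\sigma/\overline{\fn_\alpha^k\sigma}\Big).
\end{equation}

\begin{lemma}\label{gain}
There is $\epsilon>0$, depending only on $M$, with the following property. If $p$ has exponent $\mu$ on $\sigma$, then $p\circ\ell$ has exponent $\mu-\epsilon\alpha$ on $\cC_\alpha(\sigma)$.
\end{lemma}

\begin{proof}
Let $J_x(g)$ be the Jacobian at $x\in\mathcal F$ of $g\in S$. It is a Nash function on $\mathcal F\times S$. So the maps $\varphi\mapsto J_x\varphi$ are equicontinuous on $\cS(S)$. Writing $\cB=\cB_\alpha(\sigma)$, a change of variables gives
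\[
\ell(\cB(\varphi)\cB(a^{-1})w)=\int_{\mathcal F}\sigma(J_x\varphi)\,\sigma(a^{-1})\,w(ax)\,dx.
\]
Let $o=eQ$, and write $w(ax)=w(o)+(w(ax)-w(o))$. For $w\in\cC_\alpha(\sigma)$ we have $w(o)\in\sigma_\alpha$. So the first term contributes at most $a^{\mu-\alpha}\nu(\varphi)q(w)$, by Theorem \ref{decay}.

By the mean value inequality, the second term contributes at most
\[
a^\mu\nu(\varphi)q(w)\int_{\mathcal F}\mathrm{dist}(ax,o)\,dx.
\]
Almost every $x$ has the form $\exp(Y)o$, with $Y$ in the opposite nilradical. For $0<\epsilon\le1$ we then have
\[
\mathrm{dist}(ax,o)\le C\min(1,a^{-\alpha}|Y|)\le Ca^{-\epsilon\alpha}|Y|^\epsilon.
\]
The function $|Y|$ is semialgebraic on $\mathcal F$, so $|Y|^\epsilon$ is integrable when $\epsilon$ is small.
\end{proof}

\section{A regularity lemma}

The estimates above concern smoothed vectors $\sigma(\varphi)v$. To remove $\varphi$, we use that $\cZ$ is elliptic off the nilpotent cone, and that conjugation contracts every nilpotent direction.

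Fix $\chi\in C_c^\infty(S)$ with $0\le\chi\le1$ and $\chi=1$ near $e$. Assume that it is supported in a chart in which Haar measure is Lebesgue measure. Let $\|\cdot\|_s$ be the Sobolev norm of order $s$ in that chart. For $\gamma=(g_1,g_2)\in S\times S$, put $F^\gamma(x)=F(g_1xg_2)$ and $\|\gamma\|=\|g_1\|\|g_2\|$. Given $r\ge0$, define
\[
N_s(F)=\sup_\gamma\|\gamma\|^{-r}\|\chi F^\gamma\|_{-s}.
\]

\begin{lemma}\label{reg}
For each $r$ there is $s_0\ge0$ with the following property. For each $s\ge s_0$ there is a finite set $\cZ_s\subset\cZ$ such that
\[
N_{s_0}(F)\le\sum_{z\in\cZ_s}N_s(zF)
\]
for all $F\in C^\infty(S)$ that satisfy $zF=O(\|g\|^r)$ for every $z\in\cZ$.
\end{lemma}

\begin{proof}
Choose generators $z_1,\dots,z_l$ of $\cZ$, of orders $d_i\ge1$, whose principal symbols have the nilpotent covectors as their common zeros. Put $z_0=1$.

By the Jacobson--Morozov theorem, every nilpotent covector pulls back, under a suitable two-sided translation, to an arbitrarily short covector at $e$. By compactness there is a finite set $\Sigma\subset S\times S$ with the following property. Every unit nilpotent covector over $\mathrm{supp}\,\chi$ pulls back, under some $\gamma\in\Sigma$, to a covector of length less than $1/2$ at an interior point of $\{\chi=1\}$. The set $\Sigma$ does not depend on $s$.

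For $s\ge0$, consider the Hermitian form
\[
4^{-s}\sum_{\gamma\in\Sigma}\|\chi F^\gamma\|_{-s}^2+C\sum_{i=1}^l\|\chi z_iF\|_{-s-d_i}^2-\|\chi F\|_{-s}^2.
\]
It is given by a classical pseudodifferential operator of order $-2s$ with compactly supported kernel. If $C$ is large, its principal symbol is nonnegative. Indeed, the first sum dominates the last term near the nilpotent covectors, and the second sum dominates it elsewhere.

By the sharp G{\aa}rding inequality \cite[Theorem 18.1.14]{Ho}, the form is bounded below by a negative multiple of the squared Sobolev norm of order $-s-1/2$ of $F$, taken over a fixed compact set. Cover that set by finitely many translates of the interior of $\{\chi=1\}$. Apply the resulting inequality to all translates of $F$, and take the supremum. This gives
\[
N_s(F)\le2^{-s}\Big(\sum_{\gamma\in\Sigma}\|\gamma\|^r\Big)N_s(F)+C_s\sum_{i=0}^lN_{s+1/2}(z_iF).
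\]
Choose $s_0$ so that the first coefficient is at most $1/2$. Since $N_s(F)$ is finite, we get $N_s(F)\le2C_s\sum_iN_{s+1/2}(z_iF)$ for all $s\ge s_0$. Iterating proves the lemma.
\end{proof}

\begin{corollary}\label{smooth}
Let $\sigma$ be in $\Rep(S)$, and let $(x_R)_{R\ge1}$ be polynomially bounded in every seminorm of $\sigma$. Suppose that for each seminorm $p$ there is $r$ with the following property: for each $j$ there is a seminorm $\nu$ on $\cS(S)$ such that
\[
p(\sigma(\varphi)\sigma(g)zx_R)\le C_z\,R^{-j}\|g\|^r\nu(\varphi)\qquad(z\in\cZ,\ g\in S,\ \varphi\in\cS(S)).
\]
Then $x_R=O(R^{-\infty})$. If $x_R$ depends on a parameter and the hypotheses hold uniformly in it, then so does the conclusion.
\end{corollary}

\begin{proof}
Given $p$, choose $r$ and $p_1$ with $p(\sigma(g)x)\le\|g\|^rp_1(x)$. Enlarge $r$ so that the hypothesis holds for $p_1$. For $|\lambda|\le p$, put $F_R(g)=\lambda(\sigma(g)x_R)$. Then
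\[
\|\chi(zF_R)^\gamma\|_{-s}=\sup_{\|\varphi\|_s\le1}|\lambda(\sigma(g_1)\sigma(\chi\varphi)\sigma(g_2)zx_R)|.
\]
Given $j$, take $s\ge s_0$ so large that $\nu(\chi\varphi)\le C\|\varphi\|_s$. Then $N_s(zF_R)=O(R^{-j})$ for each $z$. By Lemma \ref{reg}, $\|\chi F_R\|_{-s_0}=O(R^{-j})$, where $s_0$ does not depend on $j$.

All Sobolev norms of $\chi F_R$ are polynomially bounded. So interpolation and the Sobolev embedding give $F_R(e)=O(R^{-\infty})$, uniformly in $\lambda$.
\end{proof}

\part{Closedness and its consequences}\label{p3}

\section{The closedness theorem}\label{sclosed}

We prove a statement about all parabolically induced representations, which is better suited to induction. The case $P=G$ is the one we want.

\begin{theorem}\label{closed}
Let $P$ be a standard parabolic subgroup of $G$, and let $\sigma$ be in $\Rep(M_P)$. Then $\Ind_P^G\sigma\otimes\psi^{-1}$ is separated as a representation of $U$.
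\end{theorem}

\begin{proof}
We induct on $\dim P$. Write $M=M_P$ and $I(\cdot)=\Ind_P^G(\cdot)\otimes\psi^{-1}$. Let $S$ be as in Section \ref{sstower}, so that $G=A_PN_PSK$.

\emph{Step 1: the tower.} Let $\alpha_1,\alpha_2,\dots$ run cyclically through the simple roots of $S$. Put $\cB_0=\cC_0=\sigma$, and
\[
\cB_n=\cB_{\alpha_n}(\cB_{n-1}),\qquad
\cC_n=\cC_{\alpha_n}(\cC_{n-1})\subset\cB_{\alpha_n}(\cC_{n-1})\subset\cB_n.
\]
If $P$ is minimal, then $S$ is compact, and we take $n=0$ throughout. The space $\cB_n$ consists of the smooth $\sigma$-valued functions on a product of flag manifolds, and it contains $\cB_{n-1}$. Let $\ell_n:\cB_n\to\sigma$ be integration over that product.

By (\ref{quot}) and induction in stages, $I(\cB_{\alpha_n}(\cC_{n-1}))/I(\cC_n)$ is a closed subrepresentation of a product of representations $\Ind_{P'}^G\kappa\otimes\psi^{-1}$. Here $P'\subsetneq P$, and the nilradical of $P'$ acts nilpotently on each $\kappa$. Such a $\kappa$ is a finite extension of representations of $M_{P'}$. So the quotient is separated, by the induction hypothesis and Lemma \ref{sep}. Applying Lemma \ref{sep}(2) $n$ times, we get
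\begin{equation}\label{split}
\overline{I(\sigma)^\flat}\subset I(\cB_n)^\flat+\overline{I(\cC_n)^\flat}.
\end{equation}

Let $q$ be a seminorm on $\sigma$, and let $i\ge0$. By Lemma \ref{gain}, $q\circ\ell_n$ has exponent $\mu-\epsilon(\alpha_1+\dots+\alpha_n)$ on $\cC_n$, for a fixed $\mu$. By the Cartan decomposition of $S$, for large $n$ there are seminorms $\nu$ and $q_1$ with
\begin{equation}\label{fast}
q\big(\ell_n(\cB_n(\varphi)\cB_n(m)w)\big)\le\|m\|^{-i}\nu(\varphi)q_1(w)\qquad(\varphi\in\cS(S),\ m\in S,\ w\in\cC_n).
\end{equation}

\emph{Step 2: smoothed decay.} Fix a seminorm $p$ on $\sigma$. Choose $r\ge0$ and $p_1$ with $p(\sigma(m)x)\le\|m\|^rp_1(x)$ for $m\in S$. We claim that for each $j$ there is a seminorm $\nu$ on $\cS(S)$ such that every $f\in\overline{I(\sigma)^\flat}$ satisfies
\begin{equation}\label{weak}
p\big(\sigma(\varphi)\sigma(m)(T_Rf)(k)\big)\le C_f\,R^{-j}\|m\|^r\nu(\varphi)\qquad(m\in S,\ k\in K).
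\end{equation}

Let $\mathcal E$ be the space of smooth functions $\Phi:G\to\sigma$ with $\Phi(ang)=\sigma(a)\Phi(g)$ for $a\in A_P$ and $n\in N_P$. Let $U$ act on it by right translation twisted by $\psi^{-1}$. Put
\[
|\Phi|_{i,q}=\sup_{m\in S,\,k\in K}\ \|m\|^i\max_Dq\big((D\Phi)(mk)\big),
\]
where $D$ runs over the monomials of degree at most $i$ in a basis of $\fg$. The functions for which all these are finite form $\tau=\mathrm{SInd}_{A_PN_P}^G(\sigma|_{A_P})\otimes\psi^{-1}$. By Proposition \ref{geom} and Lemma \ref{sep}(3), there are $i$ and $q$ with
\begin{equation}\label{model}
|T_R\Phi|_{0,p}\le R^{-j}|\Phi|_{i,q}\qquad(\Phi\in\tau^\flat).
\end{equation}

We extend (\ref{model}) to functions with only finite decay. By moderate growth there is a seminorm $q'\ge p,q$ such that, for $u,u'\in U$ and $\Phi\in\mathcal E$, both $|u\Phi|_{i,q}$ and $|u'u\Phi|_{0,p}$ are bounded by $|\Phi|_{i,q'}$ times a polynomial in $\|u\|$ and $\|u'\|$. Suppose that $|\Phi_1|_{i+1,q'}<\infty$. Then $\Phi_1$ is a limit, for $|\cdot|_{i,q'}$, of functions with compact support modulo $A_PN_P$. To see this, multiply $\Phi_1$ by cutoffs with uniformly bounded right derivatives, obtained by convolving indicator functions with a fixed bump function. Hence (\ref{model}) also holds for finite sums of functions $g\cdot\Phi_1$, with $g\in\cS_0$ and $|\Phi_1|_{i+1,q'}<\infty$.

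Now choose $n$ so that (\ref{fast}) holds for $q'$ and $i+1$. For $\varphi\in\cS(S)$, define
\[
\Psi_\varphi:I(\cB_n)\to\mathcal E,\qquad(\Psi_\varphi f)(g)=\ell_n(\cB_n(\varphi)f(g)).
\]
This is well defined, because $A_P$ commutes with $S$ and acts trivially on the flag manifolds. It commutes with right translations. By (\ref{fast}), there is a seminorm $q_2$ with $|\Psi_\varphi f|_{i+1,q'}\le\nu(\varphi)q_2(f)$ for $f\in I(\cC_n)$. The extended form of (\ref{model}) therefore gives
\begin{equation}\label{second}
p\big((\Psi_\varphi T_Rf'')(mk)\big)\le R^{-j}\nu(\varphi)q_2(f'')
\end{equation}
for $f''$ in the span of $\cS_0\cdot I(\cC_n)$. By continuity and Corollary \ref{flatprop}(3), it holds for all $f''\in\overline{I(\cC_n)^\flat}$.

For $f'\in I(\cB_n)^\flat$, we have $T_Rf'=O(R^{-\infty})$. The action of $S$ on the flag manifolds preserves supremum norms. So
\begin{equation}\label{first}
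p\big((\Psi_\varphi T_Rf')(mk)\big)\le C_{f'}R^{-j}\|m\|^r\int_S|\varphi(g)|\,\|g\|^r\,dg,
\end{equation}
with the same $r$ for every $n$.

Write $f=f'+f''$ by (\ref{split}). Since $f$ takes its values in the constant functions, $(\Psi_\varphi T_Rf)(mk)=\sigma(\varphi)\sigma(m)(T_Rf)(k)$. So (\ref{second}) and (\ref{first}) prove the claim.

\emph{Step 3: conclusion.} Let $f\in\overline{I(\sigma)^\flat}$. The group $M$ acts on $\mathfrak s_{\mathbb C}$ by inner automorphisms, so it commutes with $\cZ$. Thus each $z\in\cZ$, applied to the values of functions, is a continuous endomorphism of the representation $I(\sigma)$. It preserves $\overline{I(\sigma)^\flat}$, so (\ref{weak}) applies to every $zf$.

By Corollary \ref{smooth}, $(T_Rf)(k)=O(R^{-\infty})$ in $\sigma$, uniformly in $k\in K$. All derivatives of $T_Rf$ on $K$ are polynomially bounded in $R$. By interpolation, $T_Rf=O(R^{-\infty})$ in $C^\infty(K,\sigma)$. Proposition \ref{crit} now shows that $f$ is flat.
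\end{proof}

\section{Stability and exactness}

\begin{proof}[Proof of Theorem \ref{main}]
Regard $\pi\otimes\psi^{-1}$ as a representation of $U$, and denote it again by $\pi$. It is separated, by Theorem \ref{closed} with $P=G$. So $\CJs(\pi)=\pi^\flat$ by Corollary \ref{flatprop}(3), which is (1). Part (2) is then Corollary \ref{flatprop}(2).

In (3), the composite is a topological isomorphism by Corollary \ref{flatprop}(3). It remains to show that the first map is surjective. Put $\tau=\pi/\pi^\flat$, so that $\pi/\fu^k\pi=\tau/\fu^k\tau$. An element of $\varprojlim\tau/\fu^k\tau$ is represented by a formal series $\sum_jx_j$ with $x_j\in\fu^j\tau$. Every such series converges in $\tau$, because each seminorm vanishes on almost all of its terms.

Fix $k$. For $j\ge k$, write $x_j=\sum_\beta X^\beta x_{j,\beta}$, where $X^\beta$ runs over the words of length $k$ in a basis of $\fu$, and $x_{j,\beta}\in\fu^{j-k}\tau$. Then
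\[
\sum_{j\ge k}x_j=\sum_\beta X^\beta\sum_{j\ge k}x_{j,\beta}\in\fu^k\tau.
\]
So the sum of the series maps to the given element.

For (4), the functor $\CJs$ is exact by (1) and Corollary \ref{flatprop}(1). The functor $\CJ$ is then exact by (3) and the nine lemma. All terms are Fr\'echet spaces, so both sequences are strict.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain}]
By Corollary \ref{flatprop}(3), the $(U,\psi)$-finite functionals on $\pi$ are exactly the continuous functionals on $\CJ(\pi)$. For a closed subrepresentation $\sigma$, the map $\CJ(\sigma)\to\CJ(\pi)$ is a closed embedding, by Theorem \ref{main}(4). So (1) follows from the Hahn--Banach theorem. The common kernel of these functionals is $\CJs(\pi)$. So (2) and (3) follow from Theorem \ref{main}(2) and (3).
\end{proof}

\end{document}
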